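# The nilpotency class and the subnormal defect of the unitary subgroup of a modular group algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a field of characteristic $p$ and $G$ a nonabelian locally finite $p$-group. Write $V$ for the group of normalized units of $KG$ and $V_*$ for its unitary subgroup. Our first theorem determines, for every odd $p$, both the nilpotency class of $V_*$ and the subnormal defect of $V_*$ in $V$. Each equals the nilpotency class of the whole group $V$, and each is given by an explicit formula in terms of the lower central series of $G$.

Both equalities fail when $p=2$. For that prime, our second theorem determines when $V_*$ is nilpotent and when it is subnormal.

## 1. Introduction

Let $K$ be a field of prime characteristic $p$ and $G$ a locally finite $p$-group. The augmentation ideal of $KG$ is then locally nilpotent, so the elements of augmentation $1$ form a group $V=V(KG)$. Write $x\mapsto x^*$ for the linear extension of $g\mapsto g^{-1}$. The *unitary subgroup* is
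$$V_*=V_*(KG)=\{\,x\in V\mid xx^*=1\,\}.$$

Bovdi and Kovács [4] found all $K$ and $G$ for which $V_*$ is normal in $V$. For nonabelian $G$ this requires $p=2$, and even then it is rare. We ask how far $V_*$ is from being normal in general, and how far it is from being abelian. These distances are measured by the subnormal defect of $V_*$ in $V$ and by the nilpotency class of $V_*$.

Suppose that $G$ is nilpotent and that its commutator subgroup $G'$ is a finite $p$-group. For $m\ge 1$, put
$$D_m=\prod_{(i-1)p^j\ge m}\gamma_i(G)^{p^j},\qquad |D_m:D_{m+1}|=p^{d_m},$$
and define
$$\kappa(G)=1+(p-1)\sum_{m\ge1}m\,d_m .$$
The $D_m$ are the Lie dimension subgroups, indexed so that $D_1=G'$. A locally finite $p$-group with finite commutator subgroup is nilpotent, so $\kappa(G)$ is defined for such a group.

**Theorem 1.1.** *Let $K$ be a field of odd characteristic $p$ and $G$ a nonabelian locally finite $p$-group. If $G'$ is finite, then each of the following numbers equals $\kappa(G)$:*

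1. *the nilpotency class of $V_*(KG)$;*
2. *the subnormal defect of $V_*(KG)$ in $V(KG)$;*
3. *the nilpotency class of $V(KG)$.*

*If $G'$ is infinite, then $V_*(KG)$ is neither nilpotent nor subnormal in $V(KG)$.*

The third number is an upper bound for the other two, so the theorem says that both are as large as they could be. This holds although, for finite $K$ and $G$, the order of $V_*$ is only the square root of the order of $V$.

For example, if $G'$ is cyclic and central, the common value is $|G'|$. If $G'$ is central and elementary abelian of rank $r$, it is $r(p-1)+1$. In general $\kappa(G)\ge p$, with equality only when $|G'|=p$.

The value of the third number is not new. Define the upper Lie powers of a ring $R$ by taking $R^{(1)}=R$ and letting $R^{(k+1)}$ be the ideal generated by $[R^{(k)},R]$. The Jennings theory of these ideals (see Passi [15, Chapter IV], and also [3]) gives the following, for every nilpotent $G$ such that $G'$ is a finite $p$-group:
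$$(KG)^{(k)}=0\quad\text{if and only if}\quad k>\kappa(G).\tag{1}$$
Bhandari and Passi [3] proved that $KG$ has class $\kappa(G)$ as a Lie algebra when $p>3$, and Gildea [8] recently proved this for finite $p$-groups when $p\le3$. A theorem of Du [6] transfers these results to $V$. Of all this we use only (1), and only to evaluate a number that we first define in another way.

Less was known about $V_*$. Lee, Sehgal and Spinelli [11] proved that, in a modular group algebra of odd characteristic, the unitary units form a nilpotent group only if all the units do. The assertion in Theorem 1.1 that $V_*$ is not nilpotent when $G'$ is infinite follows from their work. We know of no earlier general determination of the class or the defect.

The second part of the paper deals with $p=2$. Call $G$ *generalized dihedral* if it is a semidirect product of an abelian group by a group of order $2$ acting by inversion.

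**Theorem 1.2.** *Let $K$ be a field of characteristic $2$ and $G$ a nonabelian locally finite $2$-group.*

1. *The group $V_*(KG)$ is nilpotent if and only if $G'$ is finite.*
2. *It is subnormal in $V(KG)$ if and only if $G'$ is finite or $G$ is generalized dihedral.*

For generalized dihedral $G$ the unitary subgroup is normal, by case (i) of [4, Theorem 1.1]. Hence, in every characteristic, *$V_*$ is subnormal in $V$ if and only if either $V$ is nilpotent or $V_*$ is normal.*

We do not obtain the exact class or defect when $p=2$, and an example at the end of the paper shows that the answer must differ from Theorem 1.1. Nor do we settle the problem of Balogh and Bovdi [2], whether $V_*(KG)$ determines a finite $G$. For odd $p$, Theorem 1.1 shows that it determines $\kappa(G)$.

Each theorem rests on a result that can be stated separately. The first concerns the Lie algebra $KG^-=\{x\mid x^*=-x\}$ of skew elements, and it does not require $G$ to be a $p$-group.

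**Proposition 1.3.** *Let $K$ be a field of odd characteristic $p$, and $G$ a nonabelian nilpotent group such that $G'$ is a finite $p$-group. Then the Lie algebras $KG^-$ and $KG$ both have nilpotency class $\kappa(G)$.*

The Lie nilpotence of $KG^-$ was first studied by Giambruno and Sehgal [7]. Balogh [1] recently proved the equality of the two classes for $p$-groups with $|G'|=p$. He did so by showing that the lower central series of $KG^-$ is then obtained from that of $KG$ by intersection. He also reports a group of order $3^5$ for which this stronger statement is false, so the general case needs a different argument.

**Lemma 1.4.** *Let $K$ be a field of characteristic $2$, let $G$ be a finite $2$-group, and let $k\ge1$.*

1. *If $V_*(KG)$ has class at most $k$, then every element of $G$ has at most $2^{k+1}$ conjugates.*
2. *If $V_*(KG)$ has defect at most $k$ in $V(KG)$, then every $g\in G$ with $g^2\ne1$ has at most $2^{k+1}$ conjugates.*

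Section 2 passes from $KG$ to a graded Poisson algebra, using a weighted form of the filtration of Jennings [9]. Lie nilpotence in truncated Poisson algebras of a similar kind was studied by Monteiro Alves and Petrogradsky [13]. The plan of forcing a long commutator to reach a top product of powers of commutators is that of [3] and [8]. The new step, in Section 3, does this with skew elements alone. Section 4 proves Theorem 1.1 and Proposition 1.3, and Section 5 treats $p=2$.

We write $(x,y)=x^{-1}y^{-1}xy$ and $[x,y]=xy-yx$. Repeated commutators and brackets are left-normed. Recall that a subgroup $W$ of $V$ is subnormal of defect at most $k$ if and only if $(V,W,\dots,W)\le W$, with $k$ entries $W$; see [16, Section 13.1].

## 2. A graded Poisson algebra

In this section and the next, $p$ is odd and $G$ is a finite nonabelian $p$-group. Put
$$B=|G|^2,\qquad w_i=i+(i-1)B,$$
so that $w_1=1$ and $w_{i+j}=w_i+w_j+B$.

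For $w\ge0$, let $F_w$ be the span of all products
$$(g_1-1)\cdots(g_r-1)\quad\text{with } r\ge0,\quad g_j\in\gamma_{i_j}(G),\quad w_{i_1}+\dots+w_{i_r}\ge w.$$
Then $F_0=KG$, and $F_1$ is the augmentation ideal. Also $F_aF_b\subseteq F_{a+b}$ and $F_w^*=F_w$. Since both $G$ and $F_1$ are nilpotent, $F_w=0$ for large $w$. The identity
$$[g-1,h-1]=hg\bigl((g,h)-1\bigr)\tag{2}$$
and the Leibniz rule give
$$[F_a,F_b]\subseteq F_{a+b+B}.\tag{3}$$

Consequently
$$P=\bigoplus_{w\ge0}P_w,\qquad P_w=F_w/F_{w+1},$$
is a commutative graded algebra of dimension $|G|$, with $P_0=K$. We say that $x\in F_w$ *lifts* the element $x+F_{w+1}$ of $P_w$.

By (3), the ring commutator induces maps $\{\ ,\ \}\colon P_a\times P_b\to P_{a+b+B}$. These make $P$ a Poisson algebra: the bracket is a Lie bracket, and it is a derivation in each argument. Call $E\in P$ a *Casimir element* if $\{E,P\}=0$. For such $E$ we have $\{Ex,y\}=E\{x,y\}$.

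Let $\mathfrak g_i$ be the subspace of $P_{w_i}$ spanned by the images of the $g-1$ with $g\in\gamma_i(G)$.

**Lemma 2.1.**

1. *The $\mathfrak g_i$ generate $P$ as an algebra. Moreover $\{\mathfrak g_i,\mathfrak g_j\}\subseteq\mathfrak g_{i+j}$, and $\mathfrak g_{i+1}$ is spanned by $\{\mathfrak g_i,\mathfrak g_1\}$.*
2. *The algebra $P$ is a connected graded Hopf algebra in which all elements of the $\mathfrak g_i$ are primitive.*
3. *The involution $*$ induces an algebra automorphism of $P$ which acts as $-1$ on each $\mathfrak g_i$. Its eigenspaces $P^+$ and $P^-$ are graded, and*
$$\{P^-,P^-\}\subseteq P^-,\qquad \{P^+,P^-\}\subseteq P^+ .$$

*Proof.* The first assertion of (1) is immediate from the definition of $F_w$. Since
$$gh-1=(g-1)+(h-1)+(g-1)(h-1),$$
the map $g\mapsto g-1+F_{w_i+1}$ is a homomorphism from $\gamma_i(G)$ to $\mathfrak g_i$. The rest of (1) now follows from the identity (2).

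The comultiplication $\Delta$ of $KG$ satisfies
$$\Delta(g-1)=(g-1)\otimes1+1\otimes(g-1)+(g-1)\otimes(g-1).$$
Thus $\Delta F_w\subseteq\sum_{a+b=w}F_a\otimes F_b$, so $\Delta$ passes to $P$. For $g\in\gamma_i(G)$ the last summand has weight $2w_i>w_i$, and it disappears in the passage. This proves (2).

For (3), recall that $P$ is commutative and note that $g^{-1}-1=-(g-1)g^{-1}$. Finally, $[x,y]^*=-[x^*,y^*]$ gives $\{x,y\}^*=-\{x^*,y^*\}$. ∎

We write $L$ for the Lie algebra $P^-$, and $L=L_1\supseteq L_2\supseteq\cdots$ for its lower central series. Note that $L$ contains $\mathfrak g_1$ and all products of three elements of $\mathfrak g_1$. Its homogeneous components have positive degree.

**Lemma 2.2.**

1. *If $x_1,\dots,x_k$ lift homogeneous elements $y_1,\dots,y_k$ of positive degree, then $(1+x_1,\dots,1+x_k)-1$ lifts $\{y_1,\dots,y_k\}$.*
2. *Each homogeneous $y\in L$ has a lift in $KG^-$. It also has a lift $x$ such that $1+x\in V_*$.*
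3. *If $x\in F_a$ with $a\ge1$, and $1+x\in V_*$, then $x$ lifts an element of $L$.*

*Proof.* For $x\in F_a$ and $x'\in F_b$ with $a,b\ge1$, we have
$$(1+x,1+x')-1=(1+x)^{-1}(1+x')^{-1}[x,x']\equiv[x,x']\pmod{F_{a+b+B+1}}.$$
Part (1) follows by induction on $k$.

If $x_0\in F_a$ lifts $y\in L$, then so does the skew element $s=\frac12(x_0-x_0^*)$. Its Cayley transform $(1+\frac12s)(1-\frac12s)^{-1}$ is unitary, and is congruent to $1+s$ modulo $F_{2a}$. This proves (2).

In (3), unitarity gives $x+x^*=-xx^*\in F_{2a}\subseteq F_{a+1}$. ∎

We next factor out the $\mathfrak g_i$ with $i\ge2$, one element at a time, beginning with the largest $i$. Consider a sequence $C_1,\dots,C_r$ with $C_j\in\mathfrak g_{m_j}$ and $m_j\ge2$. Let $\mathfrak a_j$ be the ideal of $P$ generated by $C_1,\dots,C_j$. Call the sequence *admissible* if, for each $j$,
$$C_j\notin\mathfrak a_{j-1}\qquad\text{and}\qquad \mathfrak g_i\subseteq\mathfrak a_{j-1}\ \text{ for all } i>m_j .$$
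In that case $m_1\ge m_2\ge\cdots\ge m_r$.

Let $e_j$ be the least integer with $C_j^{e_j}\in\mathfrak a_{j-1}$. The *data* of the sequence are
$$\mathfrak a=\mathfrak a_r,\qquad H=\prod_{j=1}^rC_j^{\,e_j-1},\qquad n=\sum_{j=1}^r(e_j-1)(m_j-1).$$
The empty sequence has data $\mathfrak a=0$, $H=1$, $n=0$.

For a finite-dimensional graded algebra $Q$, write $\operatorname{top}Q$ for the largest degree in which $Q$ is nonzero.

**Lemma 2.3.** *For an admissible sequence, the following hold.*

1. *Each $e_j$ is a power of $p$. In particular, $e_j$ is odd and at least $3$.*
2. *The annihilator of $H$ in $P$ is $\mathfrak a$.*
3. *We have $|G|=e_1\cdots e_r\dim(P/\mathfrak a)$ and $\operatorname{top}P=\deg H+\operatorname{top}(P/\mathfrak a)$.*
4. *The element $H$ is a Casimir element. If $\mathfrak g_i\subseteq\mathfrak a$ for all $i>m$, then so is every product of $H$ with elements of $\mathfrak g_m$.*

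*Proof.* The ideal $\mathfrak a_{j-1}$ is generated by homogeneous primitive elements, so $Q=P/\mathfrak a_{j-1}$ is a connected graded Hopf algebra. The image $C$ of $C_j$ in $Q$ is nonzero and primitive. With $e=e_j$, we have
$$0=\Delta(C^e)=\sum_{0<i<e}\binom ei\,C^i\otimes C^{e-i}.$$
The tensors here are linearly independent. So all these binomial coefficients are divisible by $p$, and $e$ is a power of $p$.

A connected graded Hopf algebra is free, with a homogeneous basis, as a module over any graded Hopf subalgebra. This is Milnor and Moore [12, Theorem 4.4]; doubling all degrees removes their sign conventions. Hence $Q$ is free over its subalgebra $K[C]\cong K[X]/(X^e)$. It follows that the annihilator of $C^{e-1}$ in $Q$ is $CQ$, and that
$$\dim Q=e\dim(Q/CQ),\qquad \operatorname{top}Q=(e-1)\deg C+\operatorname{top}(Q/CQ).$$
Induction on $r$ gives (2) and (3).

For (4), suppose that $H$ is a Casimir element and that $\mathfrak g_i\subseteq\mathfrak a$ for all $i>m$. By Lemma 2.1(1), $\{\mathfrak g_m,P\}\subseteq\mathfrak a$, so $H\{\mathfrak g_m,P\}=0$. The Leibniz rule then shows that every product of $H$ with elements of $\mathfrak g_m$ is a Casimir element. Applied to the initial segments of the sequence in turn, the same observation shows that $H$ itself is one. ∎

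Call an admissible sequence *complete* if $\mathfrak g_i\subseteq\mathfrak a$ for all $i\ge2$. The next lemma is the reason for taking $B$ so large.

**Lemma 2.4.** *If a complete admissible sequence has data $\mathfrak a,H,n$, then $F_{(n+1)B}=0$.*

*Proof.* The algebra $P/\mathfrak a$ is generated in degree $1$, so $\operatorname{top}(P/\mathfrak a)\le\dim(P/\mathfrak a)-1$. Also
$$\deg H=nB+\sum_j(e_j-1)m_j,$$
and $m_j<|G|$ for each $j$. Lemma 2.3(3) therefore gives
$$\operatorname{top}P\le nB+|G|\Bigl(\sum_j(e_j-1)+\dim(P/\mathfrak a)-1\Bigr)\le nB+|G|\,(|G|-1)<(n+1)B .$$
As $F_w=0$ for large $w$, the lemma follows. ∎

## 3. Long brackets of skew elements

We now show that, for a suitable complete sequence, $H$ times a nonzero element of $\mathfrak g_1$ lies in $L_{n+1}$. The first lemma multiplies a bracket of skew elements by the square of an element of $\mathfrak g_m$, at the cost of $2(m-1)$ further entries. Squares suffice because the exponents $e_j-1$ are even.

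**Lemma 3.1.** *Take an admissible sequence with data $\mathfrak a,H,n$, and an integer $m\ge2$ such that $\mathfrak g_i\subseteq\mathfrak a$ for all $i>m$. Let $u_1,\dots,u_{m-1},a\in\mathfrak g_1$, and put*
$$U=\{u_1,\dots,u_{m-1}\},\qquad \varphi(b)=\{U,b\}\ \ (b\in\mathfrak g_1),\qquad C=\varphi(a),$$
*where $U=u_1$ if $m=2$. Suppose that $E=HC^j$, with $j\geq 0$, satisfies $EU\in L_{k+m-1}$ for some $k\geq 0$. Write $k'=k+2(m-1)$.*

1. *For all $b\in\mathfrak g_1$, we have $E\bigl(C^2b+2C\varphi(b)a\bigr)\in L_{k'+1}$.*
2. *If $\varphi(u_1)\in\mathfrak a$ or $a=u_1$, then $EC^2U\in L_{k'+m-1}$.*

*Proof.* All values of $\varphi$ lie in $\mathfrak g_m$. By Lemma 2.3(4), every product of $H$ with such values is a Casimir element. Hence
$$\{EU,\,a^2b\}=2EC\,ab+E\varphi(b)\,a^2 .$$
Now $\{ab,U\}=-Cb-\varphi(b)a$ and $\{a^2,U\}=-2Ca$, so
$$\{EU,\,a^2b,\,U\}=-2E\bigl(C^2b+2C\varphi(b)a\bigr).$$
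Since $a^2b\in L$ and $U\in L_{m-1}$, the left side lies in $L_{k+2m-1}=L_{k'+1}$. This proves (1).

Suppose that $\varphi(u_1)\in\mathfrak a$, so $E\varphi(u_1)=0$. Taking $b=u_1$ in (1) gives $EC^2u_1\in L_{k'+1}$. Bracketing successively with $u_2,\dots,u_{m-1}$ gives (2).

Suppose instead that $\varphi(u_1)\notin\mathfrak a$ and $a=u_1$. Then $m\ge3$, because $\{u_1,u_1\}=0$. Take $b=u_2$ in (1) and bracket with $u_1$. The second summand is a Casimir multiple of $u_1$, so it contributes nothing, and we obtain
$$EC^2\{u_2,u_1\}\in L_{k'+2}.$$
Bracketing successively with $u_3,\dots,u_{m-1}$ gives (2). ∎

Call an admissible sequence *reachable* if its data satisfy $HS\subseteq L_{n+1}$ for some subspace $S$ of codimension at most $1$ in $\mathfrak g_1$. The empty sequence is reachable. (We allow codimension $1$ because taking $b=a$ in Lemma 3.1(1) produces a factor $3$.)

**Lemma 3.2.** *Every reachable sequence that is not complete extends to a longer reachable sequence.*

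*Proof.* Let $m\ge2$ be the largest integer with $\mathfrak g_m\not\subseteq\mathfrak a$. Since $S$ has codimension at most $1$, the space $\mathfrak g_2$ is spanned by $\{S,\mathfrak g_1\}$. Therefore $\mathfrak g_m$ is spanned by brackets $\{u_1,\dots,u_m\}$ with $u_1\in S$ and all $u_i\in\mathfrak g_1$. Choose such a bracket outside $\mathfrak a$, and define $U$ and $\varphi$ as in Lemma 3.1. As $H$ is a Casimir element and $Hu_1\in L_{n+1}$, we have
$$HU\in L_{n+m-1}.\tag{4}$$

Keeping $m$, $U$ and $\varphi$ fixed, we append terms to the sequence until $\varphi(\mathfrak g_1)\subseteq\mathfrak a$, and we check that (4) persists. Let $\mathfrak a,H,n$ denote the current data, and suppose that $\varphi(\mathfrak g_1)\not\subseteq\mathfrak a$. If $\varphi(u_1)\notin\mathfrak a$, put $a=u_1$. Otherwise choose any $a\in\mathfrak g_1$ with $\varphi(a)\notin\mathfrak a$. Append $C=\varphi(a)$.

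The longer sequence is admissible. If $e$ is the nilpotency index of $C$ modulo $\mathfrak a$, its data are
$$\mathfrak a'=\mathfrak a+CP,\qquad H'=HC^{e-1},\qquad n'=n+(e-1)(m-1).$$
Starting from (4), repeated use of Lemma 3.1(2) gives
$$HC^{2i}U\in L_{n+2i(m-1)+m-1}\qquad\bigl(0\le i\le\tfrac12(e-1)\bigr).\tag{5}$$
The last of these statements is (4) for the new data.

The ideal grows at each step, so eventually we make a step after which $\varphi(\mathfrak g_1)\subseteq\mathfrak a'$. Consider that step. Each $\varphi(b)$ has the same degree as $C$, and $\mathfrak a$ is a graded ideal. Hence
$$\varphi(b)\equiv\lambda(b)C\pmod{\mathfrak a}$$
for a linear functional $\lambda$ on $\mathfrak g_1$.

By (5), Lemma 3.1(1) applies with $E=HC^{e-3}$ and $k'=n'$. For $b\in\ker\lambda$ we have $E\varphi(b)=0$, so it gives $H'b\in L_{n'+1}$. Thus the final sequence is reachable, with $\ker\lambda$ in the role of $S$. ∎

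**Lemma 3.3.** *There is a complete admissible sequence whose number $n$ has the following properties.*

1. *$L_{n+1}\ne0$.*
2. *There are homogeneous elements $x\in P^+$ and $y_1,\dots,y_n\in L$, all of positive degree, such that $\{x,y_1,\dots,y_n\}\ne0$.*

*Proof.* Start from the empty sequence, and apply the construction of Lemma 3.2 until the sequence is complete. Let $\mathfrak a,H,n$ be the final data.

We have $\mathfrak g_2\neq0$. Otherwise the empty sequence would be complete, and Lemma 2.4 and (3) would make $KG$ commutative. Since $\mathfrak g_2\subseteq\mathfrak a$, some term of the sequence has degree at most $w_2$. The $m_j$ are nonincreasing, so the last term $C$ lies in $\mathfrak g_2$.

In the step which appended that term, therefore, $m=2$, $U=u_1$ and $C=\{u_1,a\}$. The last two instances of (5) show that there is a Casimir element $E$ with
$$EC^2=H,\qquad Eu_1\in L_{n-1},\qquad Hu_1\in L_{n+1},$$
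and $EC$ is a Casimir element as well.

The ideal $\mathfrak a$ is generated in degrees greater than $1$, so $u_1\notin\mathfrak a$. By Lemma 2.3(2), $Hu_1\ne0$, and (1) follows.

For (2), we compute
$$\{a^2,\,Eu_1,\,u_1\}=-2EC\,\{a,u_1\}=2EC^2=2H\ne0 .$$
Here $Eu_1\in L_{n-1}$ and $u_1\in L$. By the Jacobi identity, the left side is a linear combination of brackets $\{a^2,y_1,\dots,y_n\}$ with the $y_i$ homogeneous in $L$. One of these is nonzero, and we take $x=a^2$. ∎

## 4. Odd characteristic

*Proof of Theorem 1.1 and Proposition 1.3 for finite $p$-groups.* Let $n$ be as in Lemma 3.3.

We begin with the upper bounds. By (3) and Lemma 2.2(1),
$$(KG)^{(k)}\subseteq F_{(k-1)B},\qquad \gamma_k(V)\subseteq1+F_{(k-1)B+k}.$$
Lemma 2.4 therefore gives $(KG)^{(n+2)}=0$ and $\gamma_{n+2}(V)=1$. So $V$, $V_*$, $KG$ and $KG^-$ all have class at most $n+1$, and $V_*$ has defect at most $n+1$ in $V$.

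By Lemma 3.3(1), there are homogeneous $y_0,\dots,y_n\in L$ with $\{y_0,\dots,y_n\}\ne0$. Lemma 2.2(2) provides skew lifts of the $y_i$, and the ring commutator of these lifts is nonzero. It also provides lifts $x_i$ with $1+x_i\in V_*$, and then $(1+x_0,\dots,1+x_n)\ne1$ by Lemma 2.2(1). Hence all four classes equal $n+1$. In particular $(KG)^{(n+1)}\ne0$, so (1) yields $n+1=\kappa(G)$.

It remains to show that the defect exceeds $n$. Take $x,y_1,\dots,y_n$ as in Lemma 3.3(2). Choose $v\in V$ and $v_1,\dots,v_n\in V_*$ such that $v-1$ lifts $x$ and $v_i-1$ lifts $y_i$. Then
$$(v,v_1,\dots,v_n)-1\quad\text{lifts}\quad\{x,y_1,\dots,y_n\}.$$
This bracket is nonzero, and it lies in $P^+$ by Lemma 2.1(3). So it does not lie in $L$. By Lemma 2.2(3), the commutator $(v,v_1,\dots,v_n)$ is not unitary. Thus the defect is exactly $n+1$. ∎

*Proof of Theorem 1.1 in general.* The group $V(KG)$ is the directed union of the $V(KG_1)$, with $G_1$ ranging over the finite subgroups of $G$, and
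$$V_*(KG)\cap KG_1=V_*(KG_1).$$
Consequently, a bound on any one of the three numbers holds for $G$ if and only if it holds for all the $G_1$.

If $G'$ is finite, then all sufficiently large $G_1$ satisfy $\gamma_i(G_1)=\gamma_i(G)$ for every $i\ge2$. For these $G_1$ we have $\kappa(G_1)=\kappa(G)$, and the finite case applies.

If $G'$ is infinite, the orders $|G_1'|$ are unbounded. Since
$$\kappa(G_1)\ge1+(p-1)\log_p|G_1'|,$$
neither the class nor the defect of the $V_*(KG_1)$ is bounded. ∎

*Proof of Proposition 1.3 in general.* By (1), both classes are at most $\kappa(G)$.

Choose a finitely generated subgroup $G_1$ with $\gamma_i(G_1)=\gamma_i(G)$ for all $i\ge2$. Being nilpotent, $G_1$ is residually finite, so it has a finite quotient into which $G'$ maps injectively. That quotient is the direct product of its Sylow subgroups. As $G'$ is a $p$-group, $G'$ still maps injectively into the Sylow $p$-subgroup $Q$, and hence $\kappa(Q)=\kappa(G)$.

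The surjection $KG_1\to KQ$ commutes with $*$. Since $p$ is odd, it maps $KG_1^-$ onto $KQ^-$. By the finite case, $KG^-$ has class at least $\kappa(G)$, and then so has $KG$. ∎

## 5. Characteristic 2

Throughout this section $K$ has characteristic $2$. Until Lemma 1.4 has been proved, $G$ is a finite $2$-group.

**Lemma 5.1.** *Let $v$ be a vector in a right $KG$-module whose distinct translates under $G$ are linearly independent. If*
$$v(h_1-1)\cdots(h_k-1)=0\quad\text{for all } h_1,\dots,h_k\in G,$$
*then $v$ has at most $2^{k-1}$ translates.*

*Proof.* Join the stabilizer $T_0$ of $v$ to $G$ by a chain $T_0<T_1<\dots<T_b=G$ in which each step has index $2$. Choose $h_i\in T_i\setminus T_{i-1}$. Then $v(h_1-1)\cdots(h_b-1)$ is the sum of all $2^b$ translates of $v$, which is nonzero. Hence $b<k$. ∎

We regard $KG$ and its ideals as right $KG$-modules under conjugation, and denote this action by a dot, so that $t\cdot(h-1)=t^h-t$. Put $\nu(x)=xx^*$. As in [4, Lemma 2.1], we study the position of $V_*$ in $V$ through the elements $\nu(x)$.

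**Lemma 5.2.** *Let $I=I^*$ be an ideal contained in the augmentation ideal. Let $\mathfrak b'\subseteq\mathfrak b$ be ideals with $I\mathfrak b+\mathfrak bI\subseteq\mathfrak b'$. Suppose that $x\in1+I$ and that $\nu(x)=c+t$, with $c$ central and $t\in\mathfrak b$. Then for all $k\ge1$ and $h_1,\dots,h_k\in G$,*
$$\nu\bigl((x,h_1,\dots,h_k)\bigr)\equiv1+t\cdot(h_1-1)\cdots(h_k-1)\pmod{\mathfrak b'}.$$

*Proof.* Since $h^*=h^{-1}$ for $h\in G$, we have $\nu((x,h))=x^{-1}\nu(x)^h(x^*)^{-1}$. Also $1=x^{-1}\nu(x)(x^*)^{-1}$. Therefore
$$\nu((x,h))=1+x^{-1}(t^h-t)(x^*)^{-1}\equiv1+(t^h-t)\pmod{\mathfrak b'}.$$
The element $(x,h)$ again lies in $1+I$, and $\nu((x,h))\in1+\mathfrak b$. Induction on $k$ completes the proof. ∎

*Proof of Lemma 1.4.* We may assume $G\ne1$. Let $z$ be a central involution of $G$, and let $g\in G$. For a normal subgroup $N$, write $\widehat N$ for the sum of its elements. Then $\widehat NKG\cong K[G/N]$ as modules under conjugation. A bar will denote images in $G/N$.

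(1) Take $N=\langle z\rangle$. Put $s=\widehat Ng$ if $g^2\in N$, and $s=\widehat N(g+g^{-1})$ otherwise. Then $s^*=s$ and $s^2=0$, so $1+s$ is unitary. Since the ideal $\widehat NKG$ has square zero,
$$1=(1+s,h_1,\dots,h_k)=1+s\cdot(h_1-1)\cdots(h_k-1)$$
for all $h_i\in G$.

The distinct conjugates of $s$ have disjoint supports. By Lemma 5.1, there are at most $2^{k-1}$ of them. So $\bar g$ has at most $2^k$ conjugates, and $g$ has at most $2^{k+1}$.

(2) Now $g^2\ne1$. The hypothesis gives
$$\nu\bigl((x,h_1,\dots,h_k)\bigr)=1\qquad\text{for all } x\in V \text{ and } h_1,\dots,h_k\in G.$$

Suppose first that $g^2\neq z$. Take $N=\langle z\rangle$ and $x=1+\widehat Ng$, so that $\nu(x)=1+\widehat N(g+g^{-1})$. Apply Lemma 5.2 with $I=\mathfrak b=\widehat NKG$ and $\mathfrak b'=0$. It shows that $\widehat N(g+g^{-1})$ satisfies the hypothesis of Lemma 5.1, and we conclude as in (1).

Suppose next that $g^2=z$. Choose a normal subgroup $N$ of order $4$ containing $z$, and an element $y\in N\setminus\langle z\rangle$. Let $I$ be the kernel of $KG\to K[G/N]$, and put $x=1+(1+y)g$. We have $g^{-1}=zg$, and $gy^{-1}=y'g$ with $y'\in\{y,yz\}$. Hence
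$$\nu(x)=1+(y+y^{-1})+(1+y+z+zy')\,g .$$
The element $y+y^{-1}$ is central, since it is either $0$ or the sum of the normal subset $N\setminus\langle z\rangle$.

If $y'=y$, the last summand is $t=\widehat Ng$, and we take $\mathfrak b=\widehat NKG$ and $\mathfrak b'=0$. If $y'=yz$, the last summand is $t=(1+z)g$, and we take $\mathfrak b=(1+z)KG$ and $\mathfrak b'=\widehat NKG$.

In both cases $I\mathfrak b+\mathfrak bI\subseteq\mathfrak b'$. Moreover $\mathfrak b/\mathfrak b'\cong K[G/N]$ as modules under conjugation, with $t$ corresponding to $\bar g$. By Lemmas 5.2 and 5.1, $\bar g$ has at most $2^{k-1}$ conjugates. So $g$ has at most $2^{k+1}$. ∎

*Proof of Theorem 1.2.* We use two known results. By Khripta [10], $V$ is nilpotent whenever $G$ is nilpotent and $G'$ is a finite $p$-group. By B. H. Neumann [14], a group whose conjugacy classes have bounded size has a finite commutator subgroup.

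If $G'$ is finite, then $V$ is nilpotent, so $V_*$ is nilpotent and subnormal. If $G$ is generalized dihedral, then $V_*$ is normal by [4, Theorem 1.1]. This proves sufficiency in both parts.

For necessity, note that a bound on the class or the defect passes from $G$ to its finite subgroups. In turn, a uniform bound on the number of conjugates of an element in the finite subgroups containing it passes to $G$. Thus Lemma 1.4 remains valid for our locally finite $G$. Part (1) now follows from Neumann's theorem.

Suppose that $V_*$ is subnormal, and put $X=\{g\in G\mid g^2\ne1\}$. This set is nonempty and closed under inversion. By Lemma 1.4(2), the conjugacy classes in $X$ have bounded size. If every element of $G$ is a product of at most three elements of $X$, then all conjugacy classes of $G$ have bounded size, and $G'$ is finite.

Otherwise, let $t\in G$ be an element that is not such a product. For $g,h\in X$, none of $t$, $tg$, $th$, $tgh$ lies in $X$, so each has square $1$. Hence $t$ inverts $g$, $h$ and $gh$, which forces $gh=hg$. So $A=\langle X\rangle$ is abelian, and in particular $A\ne G$.

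Every element outside $A$ has square $1$, and consequently inverts $A$. The product of two such elements centralizes $A$. As $X$ is nonempty, that product does not invert $A$, and so it lies in $A$. Therefore $|G:A|=2$, and $G$ is generalized dihedral. ∎

We close by showing that neither equality of Theorem 1.1 survives at $p=2$. When $G$ is a finite $2$-group with cyclic commutator subgroup, $V$ has class $|G'|$, by [5] and [6]. For dihedral $G$ the defect of $V_*$ is nevertheless $1$.

For the class, take the generalized quaternion group $G=\langle a,b\rangle$ of order $16$, with $z=a^4=b^2$. Here $V$ has class $4$. For $x,y\in K\langle a\rangle$ we have
$$\nu(x+yb)=xx^*+yy^*+xy(1+z)b .$$
It follows that
$$V_*=\langle b\rangle\,W\,(1+M),\qquad\text{where } W=V_*(K\langle a\rangle),\quad M=(1+z)K\langle a\rangle b .$$
The element $b$ inverts $W$. The commutators of $1+M$ with $V_*$ lie in the central subgroup $1+(1+a^2)M$. The subgroup $W^2$ centralizes $M$, and $W^4\subseteq K\langle z\rangle$ is central. Hence $\gamma_3(V_*)\le W^4$. Since $G\le V_*$, the class of $V_*$ is exactly $3$.

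The exact class and defect of $V_*$ for an arbitrary finite $2$-group remain to be found.
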